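# Semiclassics for all times for a spin coupled to two oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an $n$-level system coupled linearly to two harmonic oscillators. This class contains the Rabi and Jaynes–Cummings models with one or two modes. The coupling is neither assumed small nor generic. For almost every pair of frequencies and almost every initial point, we prove that a coherent state splits into at most $n$ packets, which follow explicit classical flows for times $o(\varepsilon^{-3/2})$. This time scale is optimal. For the actions we obtain, along any square-summable sequence $\varepsilon\to0$, an Egorov theorem that is uniform in $t\in\mathbb R$. In small windows around almost every energy it holds in operator norm. We also show that all eigenfunctions outside a set of density zero are given by torus quantization with spin.

**Contents.** 1 Introduction. 2 Calculus near an invariant torus. 3 Egorov theorems. 4 The classical spin flow. 5 The Stern–Gerlach effect in a cavity.

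## 1 Introduction

The subject of this paper is the long-time semiclassical limit of a spin coupled to two oscillators. The state space is $L^2(\mathbb R^2,\mathbb C^n)$, and on phase space we use the coordinates $z_l=(q_l+ip_l)/\sqrt2=\sqrt{I_l}\,e^{-i\theta_l}$, $l=1,2$. The Hamiltonian $\hat H$ is the Weyl quantization of
$$
\omega\cdot I+\varepsilon H(I,\theta),\qquad H(I,\theta)=G_0+\sum_{l=1}^2\big(G_lz_l+G_l^*\bar z_l\big).
$$
Here $\omega\in(0,\infty)^2$, and $G_0=G_0^*$, $G_1$, $G_2$ are arbitrary $n\times n$ matrices, fixed throughout. After dropping the zero-point energy, $\hat H=\varepsilon K$ with
$$
K=\omega\cdot N+G_0+\sqrt\varepsilon\sum_l\big(G_la_l+G_l^*a_l^*\big),\qquad N_l=a_l^*a_l .
$$
Observables evolve by $\hat A(t)=e^{itK}\hat Ae^{-itK}$.

For bounded times, the orbit is that of the free oscillators and the spin is transported along it by
$$
i\partial_tU(t,\theta)=H(I,\theta+t\omega)\,U(t,\theta),\qquad U(0,\theta)=1, \tag{1.1}
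$$
see [BG]. Gat, Lein and Teufel [GLT1] included the reaction of the spin on the orbit by means of a Hamiltonian flow on $\mathbb R^{2d}\times\mathbb S^2$. For one oscillator and scalar observables, they proved that this flow is accurate up to times $\varepsilon^{-\gamma}$, $\gamma<1/2$.

Wave packets begin to split at time $\varepsilon^{-1/2}$, and the splitting becomes macroscopic at time $\varepsilon^{-1}$ [Ge]. In [GLT2] the same authors derived the splitting formally for one mode and conjectured that their expansion holds for $t\ll\varepsilon^{-1}$. They named the lack of uniformity in time as the main limitation of the theory.

With two oscillators there are two further difficulties. Equation (1.1) is quasi-periodic, and Floquet's theorem can fail for it [El, Kr2]. Also, energy conservation no longer fixes the actions. The spin can pump photons from one mode to the other [MRH, LDC], and a state can tunnel between tori of equal energy.

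Our results describe the dynamics for almost every $\omega$. Almost every torus carries projections $P_j(\theta)$ on $\mathbb C^n$ and flows $\Phi_j^t(I,\theta)=(I,\theta+t\omega+\varepsilon tv_j)$. If $a$ is scalar, $\hat A=\mathrm{Op}(a)$, and $\varphi_z$ is the coherent state at a point $z=(I,\theta)$ of such a torus, then
$$
\Big\|\Big(\hat A(t)-\sum_ja(\Phi_j^tz)P_j(\theta)\Big)\varphi_z\otimes u\Big\|=O\big(\varepsilon^{1/2}+\varepsilon^{3/2}|t|\big). \tag{1.2}
$$
This is Theorem 3.1. It covers the whole process of splitting.

The main result, Theorem 3.5, has no restriction on time. Let $\varepsilon$ run through a square-summable sequence, such as $1/k$. For a Fock state near almost any torus, each photon number then changes by $O(1)$, uniformly in $t\in\mathbb R$, although both numbers are of order $1/\varepsilon$. Moreover, for almost every energy $E$ and every action observable $\hat A=a(\varepsilon N)$,
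$$
\sup_{t\in\mathbb R}\big\|\big(\hat A(t)-\hat A\big)\,\mathbf 1\big(|\hat H-E|\le\sqrt\varepsilon\big)\big\|\longrightarrow0 . \tag{1.3}
$$
These statements rest on Theorem 3.4, which shows that the quasimodes attached to the tori approximate true eigenfunctions to all orders.

Keppeler [Ke] derived torus quantization with spin under the assumption that the spin precession is integrable. Here that assumption is not needed. For scalar KAM systems with two degrees of freedom, Gomes and Hassell [GH] showed that for generic parameters almost every torus carries positive mass of some quantum limit. Like them, and following [Ha], we separate levels by varying a parameter. To obtain full concentration we use in addition that a torus cuts the energy shell into two parts, whose levels move at different speeds as $\omega_2$ varies. For classical driving fields, the absence of persistent pumping in generic two-tone systems was predicted in [CMC, VLCC].

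As a tool we need that (1.1) is reducible for almost every frequency. The almost everywhere theorem of [Kr1] is perturbative, and the global theorem of [Kr2] gives only density, so we include a complete proof. It uses the notion of degree and the renormalization method of [Fr, Kr2, AK, Ka]. It also uses complex frequencies, an idea familiar from circle maps [Ri].

Estimate (1.2), unlike the estimates of [GLT1], is not in operator norm. We prove nothing for three or more modes or for the exceptional frequencies.

Section 2 sets up the calculus and a normal form. Section 3 states and proves the quantum results. The facts about (1.1) that they require are proved in Section 4. Section 5 illustrates the results for spin $1/2$.

## 2 Calculus near an invariant torus

### 2.1 Weyl calculus and Fock space

Let $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$ with normalized measure, $D=-i\partial$, and $\langle m\rangle=(1+|m|^2)^{1/2}$. We identify the Fock basis vector $e_m$, $m\in\mathbb N_0^2$, with $e^{im\cdot\vartheta}$. The state space then becomes the range of the projection $\mathbf 1_+$ onto the quadrant in
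$$
\ell^2(\mathbb Z^2,\mathbb C^n)=L^2(\mathbb T^2,\mathbb C^n).
$$
In this picture $N=D$ and $\sqrt\varepsilon a_l=e^{-i\vartheta_l}(\varepsilon N_l)^{1/2}$. Coherent states satisfy $\sqrt\varepsilon a_l\varphi_z=z_l\varphi_z$.

By the Kato–Rellich theorem, $K$ is self-adjoint on the domain of $\omega\cdot N$. By Cauchy–Schwarz,
$$
(1-C\varepsilon)\,\omega\cdot N-C\le K\le(1+C\varepsilon)\,\omega\cdot N+C. \tag{2.1}
$$
So for small $\varepsilon$ the spectrum is discrete, and the number of eigenvalues of $\hat H$ below $E_0>0$ is
$$
n\,\varepsilon^{-2}\big(|\{I\in(0,\infty)^2:\omega\cdot I\le E_0\}|+o(1)\big). \tag{2.2}
$$

**Lemma 2.1.**

(i) Let $A$ be a matrix symbol that is bounded with all its derivatives. Uniformly in $w\in\mathbb C^2$,
$$
\|(\mathrm{Op}(A)-A(w))\Psi\|\le C\Big(\sqrt\varepsilon\|\Psi\|+\sum_l\|(\sqrt\varepsilon a_l-w_l)\Psi\|\Big).
$$

(ii) If $K\Psi=\lambda\Psi$, $\|\Psi\|=1$ and $\lambda=O(1/\varepsilon)$, then $\|\langle\omega\cdot N-\lambda\rangle^s\Psi\|\le C_s$ for all $s$.

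*Proof.* (i) Taylor's formula writes $A(z)-A(w)$ as a sum of the functions $z_l-w_l$ and $\bar z_l-\bar w_l$, multiplied by symbols that are bounded with all derivatives, uniformly in $w$. Apply the Moyal product, the Calderón–Vaillancourt theorem [Zw, Ch. 4], and
$$
\|(\sqrt\varepsilon a_l^*-\bar w_l)\Psi\|^2=\|(\sqrt\varepsilon a_l-w_l)\Psi\|^2+\varepsilon\|\Psi\|^2 .
$$

(ii) Put $T=\omega\cdot N-\lambda$, so that $T\Psi=-(K-\omega\cdot N)\Psi$. The operator $K-\omega\cdot N$ changes $T$ by a bounded amount, and its matrix elements are $O(\langle T\rangle^{1/2})$. Hence $\|\langle T\rangle^{s+1}\Psi\|\le C_s\|\langle T\rangle^{s+1/2}\Psi\|$. Iterate from $s=-1/2$. $\square$

### 2.2 Quasi-energies and classical flows

Let $H$ be a real analytic Hermitian matrix function on $\mathbb T^2$. We call $(\omega,H)$ *reducible* if there are a real analytic $B:\mathbb T^2\to U(n)$, a Hermitian matrix $\Lambda$ and $\gamma>0$ such that
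$$
\omega\cdot DB+HB=B\Lambda,\qquad |\omega\cdot k+\nu_i-\nu_j|\ge\gamma|k|^{-2}\quad\text{for all } k\in\mathbb Z^2\setminus\{0\}\text{ and all } i,j. \tag{2.3}
$$
Here $\Lambda=\sum_j\nu_j\Pi_j$ is the spectral decomposition, with distinct $\nu_j$.

For $p\in\mathbb N$, let $\mathcal R_p$ be the set of pairs for which (2.3) holds with the following bounds: $\gamma=1/p$, $\|\Lambda\|\le p$, distinct eigenvalues of $\Lambda$ are at least $1/p$ apart, and $B$ is holomorphic and bounded by $p$ on $|\mathrm{Im}\,\theta|<1/p$. By Montel's theorem $\mathcal R_p$ is closed. Reducibility is therefore a Borel condition on the parameters.

Fix $\omega$. An action $I\in(0,\infty)^2$ is *reducible* if $(\omega,H(I,\cdot))$ is. It is *regular* if in addition there are $v_j\in\mathbb R^2$ with
$$
\Pi_j\Big(\int_{\mathbb T^2}B^*\,\partial_{I_l}H\,B\Big)\Pi_j=v_{jl}\,\Pi_j . \tag{2.4}
$$
This is automatic when $\nu_j$ is simple. The vector $v_j$ is the Hellmann–Feynman expression for $\nabla_I\nu_j$. We set
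$$
P_j(\theta)=B(\theta)\Pi_jB(\theta)^*,\qquad \Phi_j^t(I,\theta)=\big(I,\theta+t(\omega+\varepsilon v_j)\big).
$$
By Proposition 4.1, for almost every $\omega$ almost every $I$ is regular.

### 2.3 Normal form

Fix a reducible $I$, and put $x=\varepsilon N-I$ and $\varrho=|x|+\varepsilon$. Let $\mathcal A_p$ consist of the finite sums of operators $f(\vartheta)x^\beta\varepsilon^r$, where $f$ is a smooth matrix function and $|\beta|+r=p$. Since $[x_l,f]=\varepsilon D_lf$, we have $\mathcal A_p\mathcal A_q\subset\mathcal A_{p+q}$ and $\mathcal A_p^*=\mathcal A_p$. Since $\varrho(m+k)\le(1+|k|)\varrho(m)$,
$$
\|\varrho^sQg\|\le C\|\varrho^{s+p}g\|\qquad(Q\in\mathcal A_p,\ s\ge0). \tag{2.5}
$$

Let $\delta=\varepsilon^{1/2}$ or $\delta=\varepsilon^{1/3}$. A family of vectors $g$ is *$\delta$-concentrated* if $\|\varrho^sg\|\le C_s\delta^s$ for all $s\ge0$. For such a family, $(1-\mathbf 1_+)g=O(\varepsilon^\infty)$. A coherent state on the torus $I$ is $\sqrt\varepsilon$-concentrated, because its photon numbers are Poisson distributed.

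**Proposition 2.2.** For every $M\ge1$ there are $\mathcal B\in B+\mathcal A_1+\dots+\mathcal A_M$ and a polynomial $Z(\varepsilon,x)$ of degree at most $M$ with the following properties. The coefficients of $Z$ are Hermitian matrices commuting with $\Lambda$, and $Z(0,0)=0$. The coefficient of $x_l$ is $\sum_j\Pi_j(\int B^*\partial_{I_l}HB)\Pi_j$. With
$$
\mathcal U=\mathbf 1_+\mathcal B,\qquad K_{\rm eff}=\omega\cdot N+\Lambda+Z(\varepsilon,x),
$$
every $\delta$-concentrated $g$ satisfies
$$
\mathcal Ug=Bg+O(\delta),\qquad \|\mathcal Ug\|^2=\|g\|^2+O(\delta^{M+1}),
$$
$$
\mathcal U\mathcal B^*g=g+O(\delta^{M+1}),\qquad K\mathcal Ug=\mathcal UK_{\rm eff}\,g+O(\delta^{M+1}).
$$
For $|\varepsilon m-I|\le1$, the entries of $\mathcal B(e_m\otimes u)$ and $\mathcal B^*(e_m\otimes u)$ at $m'$ are bounded by $C_s\langle m-m'\rangle^{-s}|u|$ for every $s$.

The constants are uniform over all $I\in[1/p,p]^2$ with $(\omega,H(I,\cdot))\in\mathcal R_p$.

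*Proof.* Extend $K$ to an operator $\tilde K$ on $\mathbb Z^2$ by replacing $(\varepsilon N_l)^{1/2}$ with $(I_l+x_l)_+^{1/2}$. No hopping crosses the boundary of the quadrant, so $K\mathbf 1_+=\mathbf 1_+\tilde K$ on rapidly decreasing vectors.

Next replace $(I_l+x_l)_+^{1/2}$ by its Taylor polynomial of degree $M$. The error is at most $C|x_l|^{M+1}$ on the whole line. We obtain a formally self-adjoint operator
$$
K^{(M)}\in\omega\cdot N+H(I,\vartheta)+\mathcal A_1+\dots+\mathcal A_M .
$$
Its part of degree one is $\sum_l\partial_{I_l}H\,x_l$, up to a multiple of $\varepsilon$.

We now work with formal series in the degree. Conjugation by $B$ preserves each $\mathcal A_p$ and turns the leading part into $\omega\cdot N+\Lambda$. Moreover,
$$
[\omega\cdot N+\Lambda,\,fx^\beta\varepsilon^r]=(\omega\cdot Df+[\Lambda,f])\,x^\beta\varepsilon^r .
$$
Let $\mathcal P$ replace each coefficient $f$ by $\sum_j\Pi_j(\int f)\Pi_j$. This projection commutes with adjoints, because reordering the factors only produces derivatives, which have mean zero.

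For self-adjoint $Y\in\mathcal A_p$, the equation $[\omega\cdot N+\Lambda,Q]=\mathcal PY-Y$ has a solution $Q\in\mathcal A_p$, by Fourier series and (2.3). Since $-Q^*$ is also a solution, we may take $Q^*=-Q$. Conjugation by $e^Q$ replaces $Y$ by $\mathcal PY$ and leaves the lower degrees unchanged.

Do this for $p=1,\dots,M$, and let $\mathcal B$ be $Be^{Q_1}\cdots e^{Q_M}$ truncated after degree $M$. Then $\mathcal B^*\mathcal B-1$, $\mathcal B\mathcal B^*-1$ and $K^{(M)}\mathcal B-\mathcal BK_{\rm eff}$ are finite sums of terms of degree greater than $M$. The estimates follow from (2.5) and the smoothness of the coefficients. Only the bounds defining $\mathcal R_p$ and the bounds on $I$ enter the constants. $\square$

Note that $K_{\rm eff}$ acts at each site $m$ by a Hermitian matrix $K_{\rm eff}(m)$, which commutes with every $\Pi_j$.

## 3 Egorov theorems

### 3.1 Splitting of wave packets

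**Theorem 3.1 (Long-time Egorov theorem).** Let $I$ be regular, $z=(I,\theta)$, and let $u\in\operatorname{Ran}P_j(\theta)$ be a unit vector. Put
$$
\Psi(t)=e^{-itK}\varphi_z\otimes u,\qquad \theta(t)=\theta+t(\omega+\varepsilon v_j),\qquad r=\varepsilon^{1/2}+\varepsilon^{3/2}|t| .
$$
For every matrix symbol $A$ that is bounded with all its derivatives, and all $t\in\mathbb R$,
$$
\big\|(\mathrm{Op}(A)-A(\Phi_j^tz))\Psi(t)\big\|+\big\|(1-P_j(\theta(t)))\Psi(t)\big\|\le Cr .
$$
In particular, (1.2) holds for almost every $\omega$, almost every $z$ and all $u\in\mathbb C^n$.

*Proof.* Take $M=2$ and $\delta=\sqrt\varepsilon$, and let $f=\varphi_z\otimes B(\theta)^*u$. The eigenvalue equation for $\varphi_z$ and its concentration give
$$
(e^{-i\vartheta_l}-e^{-i\theta_l})f=O(\sqrt\varepsilon). \tag{3.1}
$$
Since $B$ is Lipschitz, it follows that $\mathcal Uf=\varphi_z\otimes u+O(\sqrt\varepsilon)$.

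The vector $f(t)=e^{-itK_{\rm eff}}f$ takes values in $\operatorname{Ran}\Pi_j$ and is $\sqrt\varepsilon$-concentrated, uniformly in $t$. Duhamel's formula and Proposition 2.2 give
$$
\Psi(t)=\mathcal Uf(t)+O(r)=Bf(t)+O(r).
$$

On $\operatorname{Ran}\Pi_j$, condition (2.4) implies
$$
K_{\rm eff}(m+\mathbf e_l)-K_{\rm eff}(m)=\omega_l+\varepsilon v_{jl}+O(\varepsilon\varrho(m)),
$$
where $\mathbf e_l$ is the $l$th unit vector of $\mathbb Z^2$. The operator $e^{-i\vartheta_l}$ is the shift $g(m)\mapsto g(m+\mathbf e_l)$. Duhamel's formula at each site, together with (3.1), therefore yields
$$
\big\|(e^{-i\vartheta_l}-e^{-i\theta_l(t)})f(t)\big\|\le C\sqrt\varepsilon+C\varepsilon|t|\,\|\varrho f\|\le Cr .
$$

Consequently $\Psi(t)=\Psi'+O(r)$, where $\Psi'=\mathbf 1_+B(\theta(t))f(t)$. This vector takes values in $\operatorname{Ran}P_j(\theta(t))$ and satisfies
$$
\big(\sqrt\varepsilon a_l-\sqrt{I_l}\,e^{-i\theta_l(t)}\big)\Psi'=O(r).
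$$
Lemma 2.1(i) now gives the estimate. For (1.2), write $u=\sum_jP_j(\theta)u$, apply $e^{itK}$, and use Proposition 4.1. $\square$

### 3.2 Eigenfunctions

For the rest of this section, $\varepsilon$ runs through a fixed sequence with $\sum\varepsilon^2<\infty$. For an integer $b\ge0$, let $K^{\le b}$ and $K^{>b}$ be the compressions of $K$ to the sites with $m_2\le b$ and $m_2>b$. We use the same superscripts for restrictions of vectors.

**Lemma 3.2.** For almost every $\omega$, the following holds for all small $\varepsilon$ and all $b\le\varepsilon^{-2}$. Among the eigenvalues below $\varepsilon^{-2}$, those of $K^{\le b}$ are at distance at least $\varepsilon^{12}$ from those of $K^{>b}$.

*Proof.* Restrict $\omega$ to a compact rectangle and fix $\omega_1$. By (2.1), only the first $C\varepsilon^{-4}$ eigenvalues of either operator matter.

Increase $\omega_2$ by $h$. By the min-max principle, each eigenvalue of $K^{\le b}$ increases by at most $bh$, and each eigenvalue of $K^{>b}$ increases by at least $(b+1)h$. A given pair is therefore closer than $\varepsilon^{12}$ only on a set of $\omega_2$ of measure at most $2\varepsilon^{12}$.

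There are $O(\varepsilon^{-10})$ choices of $b$ and of the pair, so the excluded measure is $O(\varepsilon^2)$. Apply the Borel–Cantelli lemma and Fubini's theorem. $\square$

Fix $\omega$ as in Lemma 3.2 and Proposition 4.1, and fix a reducible $I$. Put
$$
\delta=\varepsilon^{1/3},\qquad L=\varepsilon^{-1/7},\qquad \kappa=(M+1)/3,
$$
with $M$ so large that $\kappa\ge40$.

A *label* is a pair $(m,j)$ with $|\varepsilon m-I|\le3\delta$. Its *quasi-energies* are the eigenvalues $\mu$ of $K_{\rm eff}(m)$ on $\operatorname{Ran}\Pi_j$. Its *quasimodes* are the vectors $g=\mathcal U(e_m\otimes w)$, where $w$ is a corresponding unit eigenvector. By Proposition 2.2,
$$
\|(K-\mu)g\|=O(\varepsilon^\kappa),\qquad \|g\|=1+O(\varepsilon^\kappa),\qquad \mu=\omega\cdot m+\nu_j+O(\delta). \tag{3.2}
$$
Since $L^{-2}\gg\delta$, (2.3) gives, for each fixed $C$,
$$
|\mu-\mu'|\ge cL^{-2}\quad\text{for distinct labels with } |m-m'|\le CL. \tag{3.3}
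$$
We say that $\lambda$ *resonates* with a label if it is within $\varepsilon^{13}$ of one of its quasi-energies.

**Lemma 3.3.** Let $K\Psi=\lambda\Psi$ and $\|\Psi\|=1$, and let $\varepsilon$ be small.

(i) If $\lambda$ resonates with a label $(m,j)$ such that $|\varepsilon m-I|\le2\delta$, then
$$
\Psi=\mathcal U(e_m\otimes w)+O(\varepsilon^{\kappa-27})\quad\text{for some } w\in\operatorname{Ran}\Pi_j .
$$

(ii) If $\lambda$ resonates with no such label and $|\varepsilon\lambda-\omega\cdot I|\le\sqrt\varepsilon$, then for $b=\lfloor I_2/\varepsilon\rfloor$ one of $\Psi^{\le b}$, $\Psi^{>b}$ is $O(\varepsilon^{\kappa-26})$.

*Proof.* If $g$ is a quasimode of a label with which $\lambda$ does not resonate, then (3.2) gives
$$
\langle g,\Psi\rangle=O(\varepsilon^{\kappa-13}). \tag{3.4}
$$
For a site $m^0$ with $|\varepsilon m^0-I|\le\frac52\delta$ and a unit vector $u$, Proposition 2.2 gives
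$$
e_{m^0}\otimes u=\sum_{|m'-m^0|\le L}\mathcal U(e_{m'}\otimes c_{m'})+O(\varepsilon^\kappa),\qquad |c_{m'}|\le C_s\langle m'-m^0\rangle^{-s}. \tag{3.5}
$$
Call such a site *quiet* if $\lambda$ resonates with no label within distance $L$ of it. At a quiet site, (3.4) and (3.5) give $\Psi(m^0)=O(\varepsilon^{\kappa-13})$.

Let $b=O(1/\varepsilon)$. The rows $m_2=b$ and $m_2=b+1$ contain $O(L)$ sites with $|\omega\cdot m^0-\lambda|\le L$. Suppose that all of these are quiet. On the rest of the two rows, $\Psi$ is $O(\varepsilon^\infty)$ by Lemma 2.1(ii). The hopping between the rows is bounded, so
$$
(K^{\le b}-\lambda)\Psi^{\le b}=O(\varepsilon^{\kappa-14}),\qquad (K^{>b}-\lambda)\Psi^{>b}=O(\varepsilon^{\kappa-14}).
$$
By Lemma 3.2, $\lambda$ is at distance at least $\varepsilon^{12}/2$ from one of the two spectra. The corresponding part of $\Psi$ is then $O(\varepsilon^{\kappa-26})$.

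In case (ii), the sites in question satisfy $|\varepsilon m^0-I|=O(\sqrt\varepsilon)$. They are quiet, and the claim follows.

In case (i), use $b_\pm=m_2\pm\lceil3L\rceil$. The sites in question are at distance between $2L$ and $CL$ from $m$, so they are quiet by (3.3). Truncate the resonant quasimode to the sites within distance $L$ of $m$. The first estimate in (3.2) remains true, and shows that $\lambda$ is within $O(\varepsilon^{13})$ of the spectra of $K^{\le b_+}$ and $K^{>b_-}$. Hence it is $\Psi^{>b_+}$ and $\Psi^{\le b_-}$ that are $O(\varepsilon^{\kappa-26})$.

Together with Lemma 2.1(ii), this shows that $\Psi=\Psi'+O(\varepsilon^{\kappa-26})$, where $\Psi'$ is the restriction of $\Psi$ to the sites within distance $CL$ of $m$. The vector $\Psi'$ is $\delta$-concentrated, so $\Psi'=\mathcal Uc+O(\varepsilon^\kappa)$ with $c=\mathcal B^*\Psi'$.

Beyond distance $(C+1)L$ from $m$, the vector $c$ contributes $O(\varepsilon^\infty)$. Within this distance, its components along the $O(L^2)$ labels other than $(m,j)$ are inner products of $\Psi'$ with quasimodes. Each is $O(\varepsilon^{\kappa-26})$ by (3.3) and (3.4). Summing these contributions proves (i). $\square$

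**Theorem 3.4 (Torus quantization).** For almost every $\omega$ the following holds.

(i) Let $I$ be reducible, $\kappa=(M+1)/3\ge40$, and $\varepsilon$ small. For each $(m,j)$ with $|\varepsilon m-I|\le2\varepsilon^{1/3}$, the operator $K$ has a spectral subspace $\mathcal E_{m,j}$ of dimension $\operatorname{rank}\Pi_j$ at distance $O(\varepsilon^{\kappa-27})$ from $\mathcal U(e_m\otimes\operatorname{Ran}\Pi_j)$. Its eigenvalues are within $O(\varepsilon^\kappa)$ of quasi-energies of $(m,j)$. In particular, its eigenvalues and normalized eigenfunctions have the form
$$
\lambda=\omega\cdot m+\nu_j+O(\varepsilon^{1/3}),\qquad \Psi=e^{im\cdot\vartheta}B(\vartheta)w+O(\varepsilon^{1/3}),\quad w\in\operatorname{Ran}\Pi_j .
$$

(ii) For all $E_0,\eta>0$ there is a compact set of reducible actions on which (i) holds uniformly and whose spaces $\mathcal E_{m,j}$ account, for small $\varepsilon$, for all but a fraction $\eta$ of the eigenvalues of $\hat H$ below $E_0$.

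*Proof.* (i) Let $\mathcal E_{m,j}$ be spanned by the eigenvectors whose eigenvalues resonate with $(m,j)$. By (3.2), each quasimode of this label is within $O(\varepsilon^{\kappa-13})$ of $\mathcal E_{m,j}$. By Lemma 3.3(i), each normalized eigenvector in $\mathcal E_{m,j}$ is within $O(\varepsilon^{\kappa-27})$ of the span of these quasimodes.

So the dimensions agree and the two spaces are close. Each eigenvector has overlap bounded below with some quasimode, and (3.2) then locates its eigenvalue.

(ii) Let $S_p$ be the compact set of $I\in[1/p,p]^2$ with $(\omega,H(I,\cdot))\in\mathcal R_p$ and $\omega\cdot I\le E_0-1/p$. All the estimates above are uniform on $S_p$.

Tile the plane by squares of side $\delta$. In each square that meets $S_p$, choose one $I\in S_p$. Apply (i) to the sites $m$ for which $\varepsilon m$ lies in that square at distance at least $\varepsilon L$ from its boundary.

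The spaces $B(e_m\otimes\operatorname{Ran}\Pi_j)$ belonging to one square are orthogonal. Those belonging to different squares are orthogonal up to $O(\varepsilon^\infty)$. The spectral subspaces $\mathcal E_{m,j}$ are therefore pairwise almost orthogonal, and hence orthogonal. They account for at least $n\varepsilon^{-2}(|S_p|-o(1))$ eigenvalues of $\hat H$ below $E_0$. Compare with (2.2) and take $p$ large, using Proposition 4.1. $\square$

### 3.3 All times

**Theorem 3.5 (Egorov theorem for all times).** For almost every $\omega$, almost every $I$ is reducible and the following holds. Let $a$ be a bounded Lipschitz function on $\mathbb R^2$.

(i) Let $I$ be reducible, $|\varepsilon m-I|\le\varepsilon^{1/3}$ and $|u|=1$. For all $s>0$ and $R\ge1$,
$$
\sup_{t\in\mathbb R}\big\|\mathbf 1(|N-m|>R)\,e^{-itK}e_m\otimes u\big\|\le C_s(R^{-s}+\varepsilon^s),
$$
with $C_s$ independent of $\varepsilon$, $m$ and $R$.

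(ii) Let $I$ be reducible, and let $\Psi(t)=e^{-itK}\varphi_z\otimes u$ with $z=(I,\theta)$ and $u\in\operatorname{Ran}P_j(\theta)$. Then
$$
\sup_{t\in\mathbb R}\Big(\|(a(\varepsilon N)-a(I))\Psi(t)\|+\|(1-P_j(\vartheta))\Psi(t)\|\Big)=O(\sqrt\varepsilon).
$$

(iii) For almost every $E>0$, the limit (1.3) holds with $\hat A=a(\varepsilon N)$. Moreover, every eigenfunction in the window concentrates on a single torus: $\inf_I\||\varepsilon N-I|\Psi\|\to0$, uniformly over all normalized eigenfunctions of $\hat H$ with eigenvalue within $\sqrt\varepsilon$ of $E$.

*Proof.* The space $\mathcal E_{m,j}$ is invariant under $e^{-itK}$. Thus Theorem 3.4(i) gives, for $w\in\operatorname{Ran}\Pi_j$ and all real $t$,
$$
e^{-itK}\mathcal U(e_m\otimes w)=\mathcal U(e_m\otimes w(t))+O(\varepsilon^{\kappa-27}|w|), \tag{3.6}
$$
where $w(t)\in\operatorname{Ran}\Pi_j$ and $|w(t)|\le2|w|$.

(i) Expand $e_m\otimes u$ by (3.5) and apply (3.6) to each term. Up to $O(\varepsilon^{\kappa-27})$, the evolved state is $\sum_{m'}\mathcal U(e_{m'}\otimes c_{m'}(t))$ with $|c_{m'}(t)|\le C_s\langle m'-m\rangle^{-s}$ for every $s$. By the last estimate in Proposition 2.2, the entries of this sum decay rapidly away from $m$, uniformly in $t$. Choose $\kappa\ge s+40$.

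(ii) As in the proof of Theorem 3.1, $\varphi_z\otimes u=\mathcal Uf+O(\sqrt\varepsilon)$. Restricting $f$ to the $O(\varepsilon^{-4/3})$ sites with $|\varepsilon m-I|\le\delta$ costs $O(\varepsilon^\infty)$. Summing (3.6) over these sites gives
$$
\Psi(t)=\mathcal U\tilde f(t)+O(\sqrt\varepsilon),\qquad \tilde f(t,m)\in\operatorname{Ran}\Pi_j,\quad |\tilde f(t,m)|\le2|f(m)|.
$$
So $\tilde f(t)$ is $\sqrt\varepsilon$-concentrated uniformly in $t$, and $\Psi(t)=B\tilde f(t)+O(\sqrt\varepsilon)$. Both estimates follow.

(iii) By Fubini's theorem, for almost every $E$ the reducible actions are dense in the segment $\omega\cdot I=E$, $I\in(0,\infty)^2$. Given $\eta>0$, choose reducible points $I^1,\dots,I^J$ on it. Let $I^0$ and $I^{J+1}$ be the endpoints, and arrange that $0<I^{i+1}_2-I^i_2\le\eta$. Define the cells
$$
Q_i=\{m:\ |\varepsilon\,\omega\cdot m-E|\le2\sqrt\varepsilon,\ \ I_2^i-3\delta\le\varepsilon m_2\le I_2^{i+1}+3\delta\},\qquad 0\le i\le J .
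$$
For small $\varepsilon$, each site lies in at most two cells, and $|\varepsilon m-I^i|\le C\eta$ on $Q_i$.

Let $\Psi$ be a normalized eigenfunction in the window. Apply Lemma 3.3 at each of $I^1,\dots,I^J$. Either $\Psi$ is localized near one of these points, or it is negligible on one side of each of the rows $\lfloor I_2^i/\varepsilon\rfloor$. In both cases, by Lemma 2.1(ii), $\Psi$ is supported in a single cell up to $O(\varepsilon^{\kappa-27})$. Since $\eta$ is arbitrary and Lemma 2.1(ii) controls the moments of $\varepsilon N$, this proves the assertion on eigenfunctions.

The spectral subspace $\mathcal W$ of the window has dimension $O(\varepsilon^{-2})$. Sorting an eigenbasis by cells, we write it as an orthogonal sum of $K$-invariant spaces $\mathcal W_i$. Unit vectors in $\mathcal W_i$ are supported in $Q_i$ up to $O(\varepsilon^{\kappa-28})$.

Let $A_0$ act on $\mathcal W_i$ as the number $a(I^i)$. The bounded overlap of the cells gives
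$$
\|(\hat A-A_0)|_{\mathcal W}\|\le C\eta+o(1).
$$
Since $A_0$ commutes with $e^{itK}$ on $\mathcal W$, the norm in (1.3) is at most twice this quantity. Let $\eta\to0$. $\square$

## 4 The classical spin flow

**Proposition 4.1.** Let $H$ be a real analytic Hermitian matrix function on $\mathbb T^2$. For every $\omega_1>0$, the pair $(\omega,H)$ is reducible for almost every $\omega_2$. For the family $H(I,\theta)$ of Section 1 and almost every $\omega$, almost every $I$ is regular.

By scaling we take $\omega=(1,\alpha)$. Let $U=U_\alpha$ solve (1.1) for this $H$. We write $\|\cdot\|_2$ for the Hilbert–Schmidt norm, and use it to define the $L^2$ norm of matrix functions.

The formula
$$
(\mathcal T_tF)(\theta)=U(t,\theta)^*F(\theta+t\omega)U(t,\theta)
$$
defines a unitary group on these functions. Its generator is $i\mathcal L$, where $\mathcal LF=\omega\cdot DF+[H,F]$. Put $F=\partial_2H$ and $F_t=\mathcal T_tF$. Then
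$$
Y_t:=U(t)^*\partial_2U(t)=-i\int_0^tF_r\,dr=-it\bar F+o(t)\quad\text{in }L^2, \tag{4.1}
$$
where $\bar F$ is the ergodic average of $F$. This is the degree of [Fr, Kr2]. It measures the mean rate of photon pumping.

### 4.1 The pumping rate vanishes almost everywhere

The quantity $d$ below is the square of Henrici's departure from normality [He].

**Lemma 4.2.** Let $X$ and $Y$ be Hermitian matrices, and let $X'$ be $X$ with its diagonal blocks on the eigenspaces of $Y$ removed. Let $\lambda_i(\tau)$ be the eigenvalues of $X+\tau Y$, and put
$$
d(\tau)=\|X+\tau Y\|_2^2-\sum_i|\lambda_i(\tau)|^2 .
$$
Then $d\ge0$, and for every $\eta>0$,
$$
\int_{\mathbb R}d(\alpha+i\eta)\,d\alpha\le2\pi\eta\|X'\|_2^2 .
$$

*Proof.* Schur's inequality gives $d\ge0$. Taking real parts in $\operatorname{tr}(X+\tau Y)^2=\sum\lambda_i^2$, we find for $\tau=\alpha+i\eta$ that
$$
p(\tau):=\frac{d(\tau)}{2\eta}=\eta\|Y\|_2^2-\sum_i\frac{(\operatorname{Im}\lambda_i)^2}{\eta}.
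$$
Outside a finite set, the $\lambda_i$ are locally holomorphic. There
$$
(\operatorname{Im}\lambda_i)^2/\eta=\sup_{c\in\mathbb R}(2c\operatorname{Im}\lambda_i-c^2\eta)
$$
is a supremum of harmonic functions. Being continuous, $p$ is superharmonic on the whole upper half-plane.

By Rellich's theorem, the eigenvalues of $Y+\zeta X$ have expansions $y_i+b_i\zeta+c_i\zeta^2+\dots$ with real coefficients. The $b_i$ are the eigenvalues of $X-X'$. Comparing the coefficients of $\zeta^2$ in $\operatorname{tr}(Y+\zeta X)^2$ gives $2\sum y_ic_i=\|X'\|_2^2$. Since
$$
\operatorname{Im}\lambda_i(iR)=Ry_i-c_i/R+O(R^{-3}),
$$
we obtain $R\,p(iR)\to\|X'\|_2^2$ as $R\to\infty$.

A nonnegative superharmonic function dominates its Poisson integral, so
$$
p(iR)\ge\frac1\pi\int\frac{(R-\eta)\,p(\alpha+i\eta)}{(R-\eta)^2+\alpha^2}\,d\alpha .
$$
Multiply by $R$ and let $R\to\infty$. $\square$

**Lemma 4.3.** For almost every $\alpha$ we have $\bar F=0$.

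*Proof.* Let $X$ and $Y$ be the compressions of $D_1+H$ and $D_2$ to the Fourier modes in a square $Q\subset\mathbb Z^2$. Then $\|X'\|_2^2\le|Q|\,\|H\|_{L^2}^2$. Put
$$
P(\alpha+i\eta)=\liminf_{|Q|\to\infty}\frac{d(\alpha+i\eta)}{\eta|Q|}.
$$
Lemma 4.2 and Fatou's lemma give $\int P(\alpha+i\eta)\,d\alpha\le2\pi\|H\|_{L^2}^2$. A second use of Fatou's lemma gives
$$
\liminf_{\eta\to0}P(\alpha+i\eta)<\infty\quad\text{for almost every }\alpha. \tag{4.2}
$$

We now bound $P$ from below. Let $s$ be a smooth Hermitian matrix function, and let a subscript $Q$ denote compression. Put $A=X+\tau Y$ and $\phi(r)=\|e^{-rs_Q}Ae^{rs_Q}\|_2^2$ for $r\ge0$. Conjugation preserves eigenvalues, so Schur's inequality gives $d\ge\phi(0)-\phi(r)$.

Since $[A^*,A]=-2\eta F_Q$, we have $\phi'(0)=-4\eta\operatorname{tr}(s_QF_Q)$. In an eigenbasis of $s_Q$ one sees that
$$
\phi''(r)\le4e^{4r\|s\|_\infty}\|[A,s_Q]\|_2^2 .
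$$
Compression commutes with $D_1$ and $D_2$. It preserves products of smooth functions up to a boundary error whose squared Hilbert–Schmidt norm is $o(|Q|)$. Letting $|Q|\to\infty$, we therefore obtain
$$
P(\alpha+i\eta)\ge4r\langle s,F\rangle-2r^2e^{4r\|s\|_\infty}\,\eta^{-1}\|\mathcal Ls+i\eta D_2s\|_{L^2}^2 . \tag{4.3}
$$

Take $T=\eta^{-1/2}$ and a nonnegative $\chi\in C_c^\infty(0,1)$ of integral one. Choose
$$
s=T^{-1}\int\chi(t/T)F_t\,dt .
$$
Then $\|s\|_\infty\le\|F\|_\infty$. As $T\to\infty$, the mean ergodic theorem gives, in $L^2$,
$$
s\to\bar F,\qquad T\mathcal Ls=iT^{-1}\int\chi'(t/T)F_t\,dt\to0 .
$$
Also $\partial_2F_t=\mathcal T_t\partial_2F+[F_t,Y_t]$. By (4.1) and the boundedness of $F_t$ and $\bar F$,
$$
T^{-1}\partial_2s=-i\Big[T^{-1}\int\tfrac tT\chi(t/T)F_t\,dt,\ \bar F\Big]+o(1)\to0,
$$
because the first entry of the commutator tends to a multiple of $\bar F$.

The last term of (4.3) thus tends to zero for fixed $r$. Hence
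$$
\liminf_{\eta\to0}P(\alpha+i\eta)\ge4r\|\bar F\|_{L^2}^2\quad\text{for every } r>0 .
$$
Now (4.2) forces $\bar F=0$ almost everywhere in $\alpha$. $\square$

### 4.2 A local reducibility lemma

The following is a standard KAM iteration. For matrices depending on a parameter $\beta$, let $\|\cdot\|_{\rm Lip}$ be the sum of the supremum and the Lipschitz constant in $\|\cdot\|_2$. Put
$$
\|E\|_\rho=\sum_ke^{\rho|k|}\|\hat E(k)\|_{\rm Lip}.
$$
This is an algebra norm.

**Lemma 4.4.** Let $\Gamma\ge1$, $0<\rho,\sigma\le1$, $k_0=16\Gamma(\Gamma+1)$, and let $J\subset[-1,1]$ be a compact interval of positive length. There is $\delta_0>0$, depending only on these data and $n$, with the following property.

Let $w(\beta)=\xi+\beta\xi'$ with $|\xi|,|\xi'|\le\Gamma$ and $|\det(\xi,\xi')|=1$. Let $\Lambda(\beta)$ be Hermitian with $\|\Lambda\|_{\rm Lip}\le\Gamma$. Assume that
$$
|w(\beta)\cdot k+\lambda-\lambda'|\ge\sigma\qquad(\beta\in J,\ 0<|k|\le k_0,\ \lambda,\lambda'\in\operatorname{spec}\Lambda(\beta)).
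$$
If $E$ is Hermitian and $\|E\|_\rho\le\delta_0$, then $(w(\beta),\Lambda(\beta)+E(\beta,\cdot))$ is reducible for a set of $\beta\in J$ of measure at least $|J|/2$.

*Proof.* We start with a measure estimate. Let $\Lambda'$ be Hermitian, defined on a closed subset of $J$, with $\|\Lambda'-\Lambda\|_{\rm Lip}\le\sigma/4$. For $\gamma\le\sigma/2$, we claim that the conditions
$$
|w\cdot k+\lambda-\lambda'|\ge\gamma|k|^{-2}\qquad(k\ne0,\ \lambda,\lambda'\in\operatorname{spec}\Lambda') \tag{4.4}
$$
exclude a set of measure at most $C\gamma$.

They hold automatically for $|k|\le k_0$. If one fails for some $\beta$ and some $|k|>k_0$, then $|w\cdot k|\le2\Gamma+3$ there. From $|k|\le\Gamma|w\cdot k|+2\Gamma|\xi'\cdot k|$ we get $|\xi'\cdot k|\ge|k|/4\Gamma$. The ordered eigenvalues of $\Lambda'$ are $(\Gamma+1)$-Lipschitz, so the difference quotients of $w\cdot k+\lambda-\lambda'$ have modulus at least $|k|/8\Gamma$. This condition therefore excludes measure at most $16\Gamma\gamma|k|^{-3}$. Summing over $k$ proves the claim.

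Now let $\rho_s=\rho(1+2^{-s})/2$, and start from $\Lambda_0=\Lambda$ and $E_0=E$. At step $s$, impose (4.4) on $\Lambda_s$ with constant $\gamma2^{-s}$. Solve
$$
w\cdot DQ_s+[\Lambda_s,Q_s]=\hat E_s(0)-E_s,\qquad \hat Q_s(0)=0 .
$$
The inverse of $w\cdot k+\operatorname{ad}\Lambda_s$ has Lipschitz norm at most $C4^s\gamma^{-2}|k|^5$. Hence the anti-Hermitian solution satisfies
$$
\|Q_s\|_{\rho_{s+1}}\le C2^{7s}\gamma^{-2}\|E_s\|_{\rho_s}.
$$
Conjugation by $e^{Q_s}$ produces $\Lambda_{s+1}=\Lambda_s+\hat E_s(0)$ and
$$
E_{s+1}=\int_0^1e^{-rQ_s}\big[(1-r)\hat E_s(0)+rE_s,\ Q_s\big]e^{rQ_s}\,dr .
$$
As long as $\|Q_s\|_{\rho_{s+1}}\le1$, this gives $\|E_{s+1}\|_{\rho_{s+1}}\le C2^{7s}\gamma^{-2}\|E_s\|_{\rho_s}^2$.

For $\delta_0$ small in terms of $\gamma$, the iteration converges, and every $\Lambda_s$ stays within $\sigma/4$ of $\Lambda$. The product $e^{Q_0}e^{Q_1}\cdots$ is analytic and conjugates the system to $\Lambda_\infty$. Finally, impose (4.4) on $\Lambda_\infty$. The total excluded measure is at most $3C\gamma$, which is at most $|J|/2$ if $\gamma$ was chosen small enough. $\square$

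### 4.3 Proof of Proposition 4.1

Let $\alpha_0$ be irrational with $\bar F=0$. We show that the set of reducible $\alpha$ has positive upper density at $\alpha_0$. The first assertion then follows from Lemma 4.3 and the Lebesgue density theorem.

*Step 1: derivatives of the cocycle.* The functions $\phi_t(\theta)=\|\partial_2U(t,\theta)\|_2$ satisfy
$$
\phi_t\le C|t|,\qquad \phi_{t+t'}(\theta)\le\phi_t(\theta)+\phi_{t'}(\theta+t\omega).
$$
Cut $[0,t]$ into pieces of length $T$ and average over the position of the first cut. This gives
$$
\phi_t(\theta)\le T^{-1}\int_0^t\phi_T(\theta+r\omega)\,dr+CT .
$$
At $\alpha_0$ we have $\int\phi_T=o(T)$ by (4.1). Unique ergodicity of the linear flow then gives $\sup_\theta\phi_t=o(t)$.

Now use continuity in $\alpha$ at one large time, and subadditivity again. For each $\eta>0$ we obtain $\sup_\theta\phi_t\le\eta|t|+C_\eta$ for all $t$ and all $\alpha$ in a neighbourhood of $\alpha_0$. Furthermore,
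$$
U^*\partial_\alpha U=-i\int_0^trF_r\,dr=tY_t-\int_0^tY_r\,dr .
$$
Thus, as $q\to\infty$, uniformly for real $\theta$, $|t|\le Cq$ and $|\alpha-\alpha_0|\le q^{-2}$,
$$
\partial_2U=o(q),\qquad \partial_\alpha U=o(q^2). \tag{4.5}
$$

*Step 2: rescaling.* Let $p'/q'$ and $p/q$ be consecutive convergents of $\alpha_0$, with $q'\le q$. Put
$$
S=\begin{pmatrix}q'&q\\p'&p\end{pmatrix},\qquad \ell_1=q^{-1}(q',q),\qquad \ell_2=q\,(p'-\alpha_0q',\ p-\alpha_0q).
$$
The entries of $\ell_1$ and $\ell_2$ are bounded by one, and $\det(\ell_1,\ell_2)=\det S=\pm1$.

Write $\theta=Sy$ and $\alpha=\alpha_0+\beta q^{-2}$ with $|\beta|\le1$. Then $q\,\omega\cdot D_\theta=w\cdot D_y$, where $w=\xi+\beta\xi'$ and $\xi,\xi'$ is the basis dual to $\ell_1,\ell_2$.

On $\mathbb R^2$ define $W(y)=U_\alpha(\theta_1,(0,\theta_2-\alpha\theta_1))$. This is unitary and solves $w\cdot DW+qH(Sy)W=0$. For $k\in\mathbb Z^2$, the cocycle identity gives $W(y+2\pi k)=W(y)g_k(y)$ with
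$$
g_k(y,\beta)=U_\alpha\Big(2\pi q\,\ell_1\cdot k,\ \big(0,\ q^{-1}(\ell_2-\beta\ell_1)\cdot(y+2\pi k)\big)\Big).
$$

For complex $y$ with $|\operatorname{Im}y|\le1$, the phase $\theta_2$ has imaginary part $O(1/q)$. The anti-Hermitian part of $H$ is then $O(1/q)$. By Gronwall's inequality, $g_k$ and $\partial_\beta g_k$ are holomorphic in $y$ and bounded by $Ce^{C|k|}$ on compact subsets of this strip, uniformly in $q$ and $\beta$.

By (4.5), $\partial_yg_k$ and $\partial_\beta g_k$ tend to zero for real $y$. By Vitali's theorem they do so locally uniformly in the open strip, and uniformly in $\beta$.

Pass to a subsequence along which $\ell_1$, $\ell_2$ and all $g_k(0,0)$ converge. Each $g_k$ then converges to a constant unitary matrix. Since $g_{k+k'}(y)=g_k(y)g_{k'}(y+2\pi k)$, these constants form a representation of $\mathbb Z^2$. They therefore equal $e^{2\pi ik\cdot\Xi}$, where $\Xi_1,\Xi_2$ are commuting Hermitian matrices with spectrum in $[0,1)$.

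*Step 3: a periodic gauge.* Let $\chi(y)=e^{-y\cdot y}/\sum_ke^{-(y+2\pi k)\cdot(y+2\pi k)}$. It is holomorphic in a thin strip, and its translates sum to one. Put $\tilde W=We^{-iy\cdot\Xi}$. Then
$$
\sum_k\chi(y+2\pi k)\tilde W(y+2\pi k)=\tilde WR_0,\qquad R_0=\sum_k\chi(y+2\pi k)\,e^{iy\cdot\Xi}g_k\,e^{-i(y+2\pi k)\cdot\Xi},
$$
and the left side is periodic. By dominated convergence, $R_0\to1$ and $\partial_\beta R_0\to0$, locally uniformly in the strip.

The same is true of $R=R_0(R_0^*R_0)^{-1/2}$, continued holomorphically from real $y$. The function $\tilde B=\tilde WR$ is unitary and real analytic. It is periodic, because $R_0^*R_0=(\tilde WR_0)^*(\tilde WR_0)$ is. A direct computation gives
$$
w\cdot D\tilde B+qH\tilde B=\tilde B(\Lambda+E),\qquad \Lambda=-w\cdot\Xi,\qquad E=R^{-1}\big(w\cdot DR-[w\cdot\Xi,R]\big).
$$
Thus $E$ is periodic and Hermitian. By Cauchy's estimates, $\|E\|_\rho\to0$ for some fixed $\rho>0$.

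The divisors in Lemma 4.4 are $w(\beta)\cdot(k-\zeta+\zeta')$, where $\zeta,\zeta'\in[0,1)^2$ are joint eigenvalues of $\Xi$. For $k\ne0$ the vector in parentheses is nonzero. So each divisor converges to an affine function of $\beta$ that is not identically zero.

Choose a compact interval $J$ that avoids the zeros of these functions for $0<|k|\le k_0$. Lemma 4.4 then applies for all large $q$ in the subsequence. Reducibility is preserved when we undo the gauge, the scaling and the change of coordinates $S\in GL(2,\mathbb Z)$. Hence the reducible $\alpha$ occupy measure at least $|J|q^{-2}/2$ in $[\alpha_0-q^{-2},\alpha_0+q^{-2}]$, as required.

*Step 4: regularity.* By Fubini's theorem, for almost every $\omega$ almost every $I$ is reducible. Fix such an $\omega$.

A Hermitian matrix that is not scalar has a nonzero off-diagonal entry in some orthonormal basis. So if (2.4) fails for the index $l$, the operator $\omega\cdot D+H(I,\cdot)$ has orthonormal eigenfunctions $\psi,\psi'\in H^1(\mathbb T^2,\mathbb C^n)$ with the same eigenvalue $\nu$ and
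$$
\langle\psi,\partial_{I_l}H\,\psi'\rangle\ne0 .
$$
The set of $I$ with this property is $\sigma$-compact, by the compactness of $H^1\subset L^2$. We show that it meets each line parallel to the $I_l$-axis in a countable set.

Suppose not, and choose $\psi,\psi',\nu$ for each of uncountably many points on the line. By separability, one such point $I$ is the limit of others $I^i\ne I$ with $\psi_i\to\psi$ and $\psi_i'\to\psi'$ in $L^2$. Put $\Delta_i=H(I^i,\cdot)-H(I,\cdot)$. Then
$$
\langle\psi,\Delta_i\psi_i\rangle=(\nu_i-\nu)\langle\psi,\psi_i\rangle,\qquad \langle\psi,\Delta_i\psi_i'\rangle=(\nu_i-\nu)\langle\psi,\psi_i'\rangle .
$$
The first identity gives $\nu_i-\nu=O(|I^i-I|)$. The second then gives $\langle\psi,\partial_{I_l}H\psi'\rangle=0$, a contradiction. By Fubini's theorem, (2.4) holds almost everywhere. $\square$

## 5 The Stern–Gerlach effect in a cavity

Let $n=2$, and let $I$ be regular with two distinct quasi-energies. Then $P_\pm(\theta)=\frac12(1\pm\mathbf n(\theta)\cdot\sigma)$ for an analytic field of unit vectors $\mathbf n$ on the torus. Prepare the oscillators in $\varphi_z$ and the spin in a state with Bloch vector $\mathbf s$. For scalar $a$, Theorem 3.1 gives
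$$
\langle\hat A(t)\rangle=\sum_\pm\tfrac12\big(1\pm\mathbf s\cdot\mathbf n(\theta)\big)\,a(\Phi^t_\pm z)+O\big(\varepsilon^{1/2}+\varepsilon^{3/2}|t|\big).
$$
At time $t=\tau/\varepsilon$, the phases of the two packets differ by $\tau(v_+-v_-)$ and the error is $O(\sqrt\varepsilon)$. Whenever $v_+\ne v_-$, the oscillators therefore measure the spin along $\mathbf n(\theta)$, with the Born weights. By Theorem 3.5(ii), each branch stays on its torus for all later times, with its spin locked to $\pm\mathbf n$.

The one-mode problem of [GLT1, GLT2] is the case $G_2=0$. Here Floquet's theorem gives the conjugacy in (2.3) for every $\omega_1$ and $I_1$, with quasi-energies in $[0,\omega_1)$. Almost any value of the auxiliary frequency $\omega_2$ supplies the inequalities. So Theorem 3.1 holds for every one-mode frequency and every nonzero amplitude at which the quasi-energies are simple.

Finally, consider the Jaynes–Cummings coupling $G_0=\frac\Omega2\sigma_3$, $G_1=g\sigma_+$, $G_2=0$ with $g\ne0$. Conjugation by $\operatorname{diag}(1,e^{i\theta_1})$ gives
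$$
\nu_\pm(I_1)=\tfrac{\omega_1}2\pm\sqrt{\tfrac14(\Omega-\omega_1)^2+g^2I_1},\qquad v_\pm=(\nu_\pm'(I_1),0).
$$
This recovers the splitting found in [Ge].

The same example shows that the exponent $3/2$ is optimal. Here $K$ is a direct sum of $2\times2$ blocks, apart from the states with $m_1=0$ and spin down. The blocks have eigenvalues $\omega\cdot m+\nu_\pm(\varepsilon(m_1+1))$. With these as $K_{\rm eff}(m)$, we have $\Psi(t)=Bf(t)+O(\sqrt\varepsilon)$ for all $t$.

At $t=\tau\varepsilon^{-3/2}$, the shift computation in the proof of Theorem 3.1 produces the additional phase $\tau\nu_\pm''x_1/\sqrt\varepsilon+o(1)$. The variable $x_1/\sqrt\varepsilon$ is asymptotically Gaussian with variance $I_1$. On either branch, therefore,
$$
\big|\langle\Psi(t),e^{-i\vartheta_1}\Psi(t)\rangle\big|\longrightarrow\exp\big(-\tfrac12\tau^2\nu_\pm''(I_1)^2I_1\big)<1\qquad(\tau\ne0).
$$
On this time scale the packet is no longer concentrated at any single point of phase space.
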